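\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{intro}{Theorem}
\newtheorem*{fct}{False Center Theorem}
\newtheorem*{bez}{Bezdek's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capv}{cap}

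\begin{document}

\title{On the extension of symmetries from hyperplane sections of high-dimensional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezdek's conjecture is the simplest case of the problem of recovering the symmetries of a convex body from those of its hyperplane sections. We solve this problem in dimension $n\geq4$, for all groups of isometries at once, when the boundary is real-analytic: unless the body is an ellipsoid, every isometry of almost every section extends to an isometry of the body. For reflections through a line we need no regularity, and we obtain the classification in both the affine and the orthogonal setting. We also show that the answer proposed by Alfonseca and Zawalski for reflections through $k$-dimensional subspaces fails for every $1\leq k\leq n-3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

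The study of convex bodies with symmetric sections goes back to H.~Brunn (1889), who recognized ellipsoids by the central symmetry of their sections. The definitive form of his theorem is due to P.W.~Aitchison, C.M.~Petty and C.A.~Rogers \cite{APR} and to D.G.~Larman \cite{Larman}:

\begin{fct}
A convex body $K\subset\R^n$, $n\geq3$, whose hyperplane sections through a point $p$ are all centrally symmetric is either symmetric about $p$ or an ellipsoid.
\end{fct}

\noindent For other symmetries much less is known. The model problem is due to K.~Bezdek (see \cite{ACJM,AZ}):

\begin{bez}
A convex body in $\R^3$, each plane section of which has an axis of symmetry, is an ellipsoid or a body of revolution.
\end{bez}

M.A.~Alfonseca and B.~Zawalski \cite[Problem~2.1]{AZ} placed both statements in a common framework: given a closed subgroup $A\leq\OO(n-1)$, describe the bodies all of whose hyperplane sections are invariant under a copy of $A$. When $A$ is generated by the reflection through a $k$-dimensional subspace, they asked whether only ellipsoids and bodies of revolution about a $k$-dimensional axis occur \cite[Questions~3.11 and~3.12]{AZ}.

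There is an obvious source of symmetric sections. An isometry of $K$ that fixes a direction $\xi$ preserves every section orthogonal to $\xi$. Our main result says that for analytic bodies this is the only source, apart from ellipsoids.

\begin{intro}[cf. Theorem~\ref{thm:main}]\label{intro:1}
Let $K\subset\R^n$, $n\geq4$, be a convex body with real-analytic boundary, other than an ellipsoid. Then for almost every hyperplane $H$ meeting the interior of $K$, every isometry of $K\cap H$ extends to an isometry of $K$.
\end{intro}

\noindent This settles the problem, for analytic bodies, for every group $A$:

\begin{intro}[cf. Corollary~\ref{cor:main}]\label{intro:2}
Let $K$ be as in Theorem~\ref{intro:1} and let $A\leq\OO(n-1)$ be a closed subgroup. All hyperplane sections of $K$ are invariant under a copy of $A$ if and only if the principal isotropy group of the isometry group of $K$ contains a copy of $A$.
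\end{intro}

\noindent For reflections through a line, which are the main subject of \cite{AZ}, we need no regularity and can allow affine symmetries:

\begin{intro}[cf. Theorem~\ref{thm:axial}]\label{intro:3}
Let $K\subset\R^n$, $n\geq4$, be any convex body. All hyperplane sections of $K$ have an affine axis of symmetry if and only if an affine image of $K$ is invariant under $\SO(a)\times\SO(b)$ for some $a,b\geq1$ with $a+b=n$.
\end{intro}

\noindent Bodies of revolution correspond to $a=1$, so they do not exhaust the list. The same happens for all intermediate dimensions of the axis:

\begin{intro}[cf. Proposition~\ref{prop:example}]\label{intro:4}
The two questions of Alfonseca and Zawalski have a negative answer whenever $1\leq k\leq n-3$.
\end{intro}

The idea behind Theorem~\ref{intro:1} is to let the section shrink to a boundary point $p$. Write the boundary near $p$ as the graph of a function $\varphi$ over the tangent hyperplane. A limit $g$ of isometries of the shrinking sections preserves $\varphi$ up to an analytic factor, so the first Taylor term of $\varphi\circ g-\varphi$ is divisible by the second fundamental form. The quotient can only involve principal directions of multiplicity one, and by moving $p$ we show that it vanishes. One case escapes this argument, namely a reflection through a line that fails to preserve the cubic term. We treat it by a convexity argument on a section of finite size. That argument uses neither smoothness nor the Euclidean structure, and it also leads to Theorem~\ref{intro:3}.

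The paper is organized as follows. Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:hist} reviews earlier work. In Section~\ref{sec:stable} we introduce stable hyperplanes, derive the basic first-order identity, and state the new results. In Section~\ref{sec:ext} we extend an axial symmetry from a section to a slab around it. Section~\ref{sec:proofs} contains the proofs of the theorems, and Section~\ref{sec:notes} records what is not proved here.

\section{Definitions and basic concepts}\label{sec:def}

Throughout, $K\subset\R^n$ is a convex body, $n\geq4$, $S=\partial K$ and $d=n-1$. We write $\HH$ for the connected manifold of hyperplanes that meet $\Int K$. For a convex body $C$, the compact groups of its affine symmetries and of its isometries are denoted by $\Aut(C)$ and $\Isom(C)$. Both fix the centroid, and we often identify their elements with their linear parts.

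Following \cite{AZ}, we call $C$ a \emph{body of (affine) $k$-reflection} if it is invariant under an (affine) reflection through a $k$-dimensional flat. It is a \emph{body of (affine) $k$-revolution} if (an affine image of) it is invariant under all isometries fixing such a flat pointwise. An affine involution whose fixed-point set is a line is called \emph{axial}.

\begin{definition}
We call $K$ a \emph{body of double revolution} if, for some choice of origin, it is invariant under $\SO(E_1)\times\SO(E_2)$, where $\R^n=E_1\oplus E_2$ is an orthogonal decomposition into non-zero subspaces. An affine image of such a body is a \emph{body of affine double revolution}.
\end{definition}

\subsection{Representations of the orthogonal group}

We use the following standard facts; see \cite[Chapters~II and~IV]{Bredon} for the first three.

\begin{enumerate}
\item[(G1)] For a closed subgroup $\GG\leq\OO(n)$ there is an open set of full measure of \emph{principal} unit vectors $\xi$. Their stabilizers $\GG_\xi$, the \emph{principal isotropy groups}, are mutually conjugate, and every other stabilizer contains one of them. If $\xi$ is principal, then $\GG_\xi$ acts trivially on the normal space at $\xi$ to the orbit $\GG\xi$.
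\item[(G2)] (Montgomery--Zippin) If closed subgroups $G_i\leq\OO(d)$ converge to $L$ in the Hausdorff metric, then $G_i$ is conjugate to a subgroup of $L$ for all large $i$.
\item[(G3)] (Slice theorem) Let $\mu_0$ be a vector in a representation of $\OO(d)$. There is a smooth map $\mu\mapsto h(\mu)\in\OO(d)$, defined near $\mu_0$, such that $h(\mu_0)=1$ and the stabilizer of $h(\mu)\mu$ is contained in that of $\mu_0$.
\item[(G4)] If $C\subset\R^d$ has centroid $0$, then its moments up to a sufficiently high order form a vector whose stabilizer in $\OO(d)$ is $\Isom(C)$. Indeed, the moments determine $C$, and a decreasing chain of compact Lie groups stabilizes.
\end{enumerate}

We compare compact groups first by dimension and then by the number of components, so that a proper closed subgroup is always \emph{smaller}. Let $\mu$ depend continuously on a point of a manifold. By (G3), the conjugacy class of its stabilizer is constant near any point where the stabilizer is locally smallest. Hence this class is locally constant on an open dense set.

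\subsection{Tangent vector fields}

A smooth vector field $Z$ is \emph{tangent} to a relatively open set $\Omega\subset\partial C$ if it is orthogonal to the normal at a dense set of smooth points of $\Omega$.

\begin{lemma}\label{lem:tangent}
A field tangent to $\Omega$ is orthogonal to every outer normal at every point of $\Omega$, and its local flow preserves $C$ near $\Omega$. Conversely, a field whose local flow has this property is tangent to $\Omega$. In particular, the fields tangent to $\Omega$ form a Lie algebra.
\end{lemma}

\begin{proof}
The normal is continuous on the set of smooth points, and every normal cone is generated by limits of normals at smooth points. This gives the first assertion. Let $\pi$ be the nearest-point projection onto $C$. Along a trajectory near $\Omega$, the derivative of $|x-\pi x|^2$ equals $2(x-\pi x)\cdot(Z(x)-Z(\pi x))=O(|x-\pi x|^2)$. By Gronwall's inequality, the flow preserves $C$ in both directions of time. The converse is clear.
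\end{proof}

\section{Historical background and known results}\label{sec:hist}

\subsection{Reflections}

L.~Montejano \cite{Montejano} showed that a body satisfying the hypothesis of Bezdek's conjecture has a circular section through each interior point. Higher-dimensional versions of the conjecture were proposed by Alfonseca, M.~Cordier, J.~Jer\'onimo-Castro and E.~Morales-Amaya \cite{ACJM}; their hypothesis H(i) is the one in Theorem~\ref{intro:3}. Alfonseca and Zawalski \cite{AZ} proved that $K$ is a body of (affine) revolution or an ellipsoid if the sections through a point have axes through that point and the complementary invariant subspaces are parallel to a fixed hyperplane. They use fewer sections than we do, but they prescribe how the symmetries are aligned.

The extension of symmetries was considered by J.L.~Arocha, J.~Bracho and Montejano \cite{ABM}. They classified the bodies for which an open set of sections have mirror symmetries that are \emph{assumed} to extend to the body.

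\subsection{Larger groups}

Sections that are bodies of revolution were studied by G.~Bor, L.~Hern\'andez-Lamoneda, V.~Jim\'enez-Desantiago and Montejano \cite{BHJM} and by Zawalski \cite{Zawalski}. S.~Myroshnychenko, D.~Ryabogin and C.~Saroglou \cite{MRS1,MRS2} treated central sections and projections invariant under groups that preserve no ellipsoids other than balls. Each of these results concerns a particular class of groups.

\subsection{Differential methods}

The idea of differentiating a family of affine equivalences between sections, so as to obtain polynomial vector fields tangent to one section, comes from the work of S.~Ivanov, D.~Mamaev and A.~Nordskova on Banach's problem \cite{IMN}. Lemma~\ref{lem:variation} adapts their construction, and the parity argument that ends the proof of Proposition~\ref{prop:field} extends their treatment of planar quadratic fields. The chain of stabilizers of jets in Section~\ref{sec:small} is in the spirit of I.M.~Singer \cite{Singer}. We also quote two classical theorems.

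\begin{theorem}[{Maschke--Pick--Berwald \cite[Theorem~II.4.5]{NS}}]\label{thm:mpb}
Let a connected smooth hypersurface have definite second fundamental form. Suppose that at each point, when it is written as a graph over the tangent hyperplane, the cubic Taylor term is divisible by the quadratic one (that is, the Fubini--Pick form vanishes). Then it lies in a quadric.
\end{theorem}

\begin{theorem}[{Cartan, see \cite[Chapter~3]{CR}}]\label{thm:cartan}
A closed connected hypersurface of the unit sphere with constant principal curvatures, at most two of them distinct, is a round hypersphere or a product of two round spheres lying in complementary orthogonal subspaces.
\end{theorem}

\section{A stable hyperplane}\label{sec:stable}

Fix $H_0\in\HH$ and parametrize the nearby hyperplanes smoothly by $\R^d$. Adjust each parametrization so that the section has centroid $0$ and identity covariance matrix, and then rotate it by applying (G3) to the vector of moments from (G4). This produces affine isomorphisms $P_H:\R^d\to H$, which are smooth functions of $H$ and of finitely many moments of $K\cap H$, such that
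\begin{equation}\label{eq:frame}
\Aut(P_H^{-1}(K\cap H))\subset G:=\Aut(P_{H_0}^{-1}(K\cap H_0))\subset\OO(d).
\end{equation}

\begin{definition}
The hyperplane $H_0$ is \emph{stable} if the first inclusion in \eqref{eq:frame} is an equality for all $H$ near $H_0$.
\end{definition}

\noindent Stable hyperplanes form an open dense subset of $\HH$.

Given $H\in\HH$, choose coordinates $(x,s)\in\R^d\times\R$ with $H=\{s=0\}$. Put $C=K\cap H$, and let $\nu$ be the outer unit normal of $\partial C$. At a smooth point $(x,0)$ of $S$, the outer normal of $K$ is a positive multiple of $(\nu(x),-w(x))$, where $w$ is a bounded function. We call $H$ \emph{typical} if almost every point of $\partial C$ is a smooth point of $S$ and, in addition, either $\int_{\partial C}w\neq0$ or $K$ coincides with a cylinder in a slab around $H$.

\begin{lemma}\label{lem:variation}
Almost every $H\in\HH$ is typical, and the frame $P_H$ is locally Lipschitz and differentiable at typical hyperplanes. Let $H$ be stable and typical, and identify it with $\R^d$ by $P_H$. For an affine function $\ell$ on $\R^d$, let the affine vector field $Y_\ell$ be the derivative at $\varepsilon=0$ of the $x$-component of the frame of $\{s=\varepsilon\ell(x)\}$. Then
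\begin{equation}\label{eq:star}
\ell w-\nu\cdot Y_\ell\quad\text{is a $G$-invariant function on $\partial C$.}
\end{equation}
\end{lemma}

\begin{proof}
The singular points of $S$ form a null set, so they meet almost every hyperplane in a null subset of $\partial C$. The radial function of $C_\ell=\{x:(x,\ell(x))\in K\}$ about an interior point is Lipschitz in $\ell$. It is differentiable at $\ell=0$ along every ray that ends in a smooth point of $S$. Hence the moments are locally Lipschitz, and at almost every $H$ dominated convergence gives
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_{C_{\varepsilon\ell}}f=\int_{\partial C}f\ell w$$
for every polynomial $f$.

In particular, $\int w$ is the derivative of the volume of the parallel sections. By the Brunn--Minkowski theorem it vanishes only on the closed interval of maximal sections, and by the equality case $K$ is a cylinder over that interval. So almost every $H$ is typical. Finally, in the moving frame the derivative above becomes $\int_{\partial C}f(\ell w-\nu\cdot Y_\ell)$. In this frame all nearby sections are $G$-invariant, which gives \eqref{eq:star}.
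\end{proof}

\subsection{A general proof scheme}

Let $g\in G$ be an involution, let $M$ be its $(-1)$-eigenspace, and let $y$ be a $g$-invariant linear function. Denote by $X$ and $Y$ the $g$-odd parts of $Y_1$ and $Y_y$. By \eqref{eq:star}, the odd part of $w$ equals $\nu\cdot X$, and the odd part of $yw$ equals $\nu\cdot Y$. Hence the quadratic field
\begin{equation}\label{eq:V}
V=Y-yX
\end{equation}
is tangent to $\partial C$. It measures how $M$ turns when $H$ moves while staying parallel to $M$. If all such fields vanish, then $M$ does not turn, and $g$ can be extended. In Section~\ref{sec:ext} we prove this for axial involutions. All other isometries will be handled by passing to infinitesimally small sections.

\subsection{Statements of the new results}

In the first two statements the centroid of $K$ is the origin, and $\GG=\Isom(K)\leq\OO(n)$. The group $\GG_\xi$ acts faithfully on each hyperplane orthogonal to $\xi$, so we regard it as a subgroup of $\OO(d)$.

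\begin{theorem}[cf. Theorem~\ref{intro:1}]\label{thm:main}
Let $K\subset\R^n$, $n\geq4$, be a convex body with real-analytic boundary, other than an ellipsoid. For all $H\in\HH$ outside a closed null set, $\Isom(K\cap H)=\GG_\xi$, where $\xi$ is a unit normal of $H$.
\end{theorem}

\noindent By (G1), this immediately gives:

\begin{corollary}[cf. Theorem~\ref{intro:2}]\label{cor:main}
For $K$ as above and a closed subgroup $A\leq\OO(d)$, the following are equivalent:
\begin{enumerate}
\item $\Isom(K\cap H)$ contains a conjugate of $A$ for a set of $H\in\HH$ of positive measure;
\item $\Isom(K\cap H)$ contains a conjugate of $A$ for every $H\in\HH$;
\item the principal isotropy group of $\GG$ contains a conjugate of $A$.
\end{enumerate}
In particular, if $K$ has only finitely many isometries, then almost every section has none except the identity.
\end{corollary}

\begin{theorem}[cf. Theorem~\ref{intro:3}]\label{thm:axial}
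Let $K\subset\R^n$, $n\geq4$, be a convex body. All sections $K\cap H$, $H\in\HH$, are bodies of affine $1$-reflection if and only if $K$ is a body of affine double revolution. They are all bodies of $1$-reflection if and only if $K$ is a body of double revolution or an ellipsoid.
\end{theorem}

\begin{proposition}[cf. Theorem~\ref{intro:4}]\label{prop:example}
If $1\leq k\leq n-3$, there is a convex body in $\R^n$ that is not a body of affine $k$-revolution (in particular, not an ellipsoid), although all its hyperplane sections are bodies of $k$-reflection.
\end{proposition}

\section{Passing from a section to a slab}\label{sec:ext}

In this section $K$ is an arbitrary convex body, $H$ is stable, and $C=K\cap H$ is \emph{not centrally symmetric}. We identify $H$ with $\R^d$ by $P_H$ and fix an axial involution $g\in G$. In suitable orthonormal coordinates $g(y,z)=(y,-z)$, where $y\in\R$ and $z\in M=\R^{n-2}$. The $g$-odd affine fields are those of the form $(b\cdot z)\partial_y+(c+yc')\cdot\partial_z$.

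\begin{lemma}\label{lem:odd}
No non-zero odd affine field is tangent to $\partial C$. Consequently, $G$ contains only finitely many axial involutions.
\end{lemma}

\begin{proof}
Such a field lies in the Lie algebra of $G\subset\OO(d)$, so it generates the rotations of a plane containing the $y$-axis. Then $C$ is invariant under $y\mapsto-y$, and composing with $g$ shows that $C$ is centrally symmetric. If $g'\neq g$ were an axial involution close to $g$, the logarithm of $g'g$ would be a non-zero odd tangent field. So the compact set of axial involutions in $G$ is discrete.
\end{proof}

\begin{proposition}\label{prop:field}
If $H$ is typical, then the field $V$ in \eqref{eq:V} vanishes. In particular, $X$ and $Y$ have no $\partial_y$-component.
\end{proposition}

\begin{proof}
If $K$ is a cylinder near $H$, then the odd part of $w$ is $\nu\cdot e$ for a constant vector $e\in M$. Lemma~\ref{lem:odd} gives $X=e$ and $Y=ye$, so $V=0$. We may therefore assume that $\int w\neq0$.

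Suppose that $V\neq0$, and write
$$V=(b(y)\cdot z)\,\partial_y+c(y)\cdot\partial_z,\qquad\deg b\leq1,\quad\deg c\leq2.$$
Let $\bar I=[y_-,y_+]$ be the range of $y$ on $C$, let $I$ be its interior, and put $F_y=\{z:(y,z)\in C\}$. For $y\in I$, the fiber $F_y$ is an origin-symmetric convex body in $M$, and every outer normal $(p,\theta)$ of $C$ at a boundary point $(y,z)$ has $\theta\cdot z>0$. By Lemma~\ref{lem:tangent}, all normals at all boundary points satisfy
\begin{equation}\label{eq:tan}
p\;b(y)\cdot z+c(y)\cdot\theta=0.
\end{equation}
In particular, $b(y_\pm)\cdot z=0$ on $F_{y_\pm}$.

\step{Step 1: $b$ has no zero in $\bar I$.}
Suppose that $b(y_1)=0$. Then $V$ is the constant field $c(y_1)$ on the compact invariant set $F_{y_1}$, so $c(y_1)=0$. Hence $V=(y-y_1)R$ with $R$ odd and affine. By Lemma~\ref{lem:odd}, $R$ is not tangent to $\partial C$, so $C$ has a facet in $\{y=y_1\}$. The normal cone of $K$ is constant on the relative interior of this facet. So $w$ is constant there, and its odd part $\nu\cdot X$ vanishes there. Thus $X$ has no $\partial_y$-component, and $b$ is constant. Then $b\equiv0$, and so $c\equiv0$, a contradiction.

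\step{Step 2: if $G$ contains the reflection $r:z_1\mapsto-z_1$, then the $r$-odd part $V'$ of $V$ vanishes.}
The field $V'=Y'-yX'$ is tangent to $\partial C$, where $X',Y'$ are the $r$-odd parts of $X,Y$. We have
$$V'=\beta(y)z_1\partial_y+\gamma(y)\partial_{z_1},\qquad X'=b_0z_1\partial_y+c_0(y)\partial_{z_1}.$$
Suppose that $V'\neq0$. The argument of Step~1 applies to $V'$ and shows that $\beta\neq0$ on $\bar I$. Let $U$ be a primitive of $-\gamma/\beta$. Tangency means that $z_1\nu_y=U'(y)\nu_{z_1}$ on $\partial C$. Write $z=(z_1,z')$. Over the interior of $C\cap\{z_1=0\}$, the boundary then has an equation $z_1^2/2+U(y)=f(z')$, with normal parallel to $(U',z_1,-\nabla f)$.

Since $n\geq4$, we may take $\ell=z_2$ in \eqref{eq:star}. The part that is $r$-odd and $g$-even reads $z_2\,\nu\cdot X'=\nu\cdot T$, where $T=z_1\,a\cdot\partial_{z'}+(a'\cdot z')\partial_{z_1}$ for some vectors $a,a'$. That is,
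$$z_2\bigl(b_0U'(y)+c_0(y)\bigr)=a'\cdot z'-a\cdot\nabla f(z').$$
The right side does not depend on $y$, so the rational function $b_0U'+c_0$ is a constant $\lambda$. Therefore $\nu\cdot X'=\lambda\nu_{z_1}$ on all of $\partial C$. Lemma~\ref{lem:odd} gives $X'=\lambda\partial_{z_1}$. So $V'$ is an odd affine field, and $V'=0$ by the same lemma.

\step{Step 3: there is $y_0\in I$ such that $c(y_0)=0$ and $F_y\subset F_{y_0}$ for all $y$.}
Applying \eqref{eq:tan} at the point of $\partial F_y$ in the direction of $c(y)$, we see that
\begin{equation}\label{eq:bc}
b(y)\cdot c(y)\neq0\quad\text{whenever $y\in I$ and $c(y)\neq0$.}
\end{equation}
Suppose that $c$ has no zero in $I$. Reversing the $y$-axis if necessary, we have $b\cdot c>0$ on $I$. At a point $z\in F_y$ maximizing $b(y)\cdot z$, the body $C$ has a normal $(p,b(y))$, and $p<0$ by \eqref{eq:tan}. Hence $b(y)\cdot\tilde z\leq b(y)\cdot z$ for all $(\tilde y,\tilde z)\in C$ with $\tilde y<y$. Letting $y\to y_+$ gives $b(y_+)\cdot\tilde z\leq0$ on $C$. Thus $b(y_+)=0$, contrary to Step~1.

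So $c(y_0)=0$ for some $y_0\in I$. By \eqref{eq:tan}, $p=0$ at a dense set of points of $\partial F_{y_0}$. Hence $F_{y_0}$ is the projection of $C$ onto $M$, as claimed.

Let $\Lambda$ be the span of the values of $c$. Since $c(y_0)=0$, we have $\dim\Lambda\leq2$. If $c\equiv0$, all fibers would be equal, whereas $F_{y_+}$ lies in a hyperplane of $M$. So $\dim\Lambda$ is $1$ or $2$.

\step{Step 4: the case $\dim\Lambda=1$.}
Write $c=\gamma(y)e$ and $\beta=b\cdot e$, so that $\beta\not\equiv0$ by \eqref{eq:bc}. Each planar slice $D=\{(y,\tau):(y,z^*+\tau e)\in C\}$ is invariant under the flow of
$$(\alpha(y)+\beta(y)\tau)\,\partial_y+\gamma(y)\,\partial_\tau,\qquad\alpha=b\cdot z^*.$$
Suppose that $\alpha$ and $\beta$ are linearly independent for some $z^*\in\Int F_{y_0}$.

If $\beta(y_1)=0$ for some $y_1$ in the range of $y$ on $D$, then $\alpha(y_1)\neq0$, so the flow crosses the line $y=y_1$ everywhere in the same direction. This line therefore cuts $\partial D$ into two arcs, and each of them contains a zero of the field. Also $\gamma(y_1)=0$ by \eqref{eq:bc}. So $\gamma$ has three zeros, which is impossible. Thus $\beta\neq0$ on $D$, and we may divide the field by $\beta$. The result is tangent to $\partial D$, but its divergence $(\alpha/\beta)'$ never vanishes. This contradicts the divergence theorem.

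Consequently $b=\beta(y)b_*$ with $b_*\cdot e=1$, and $\beta\neq0$ on $\bar I$. For $z^*\perp b_*$ we have $\alpha=0$, so $\tau^2/2-\int\gamma/\beta\,dy$ is constant along $\partial D$. Every slice with non-empty interior is therefore symmetric under $\tau\mapsto-\tau$. Hence $G$ contains the reflection in the hyperplane $\{b_*\cdot z=0\}$ along $e$, and $V$ is odd under this reflection. By Step~2, $V=0$, a contradiction.

\step{Step 5: the case $\dim\Lambda=2$.}
Let $\omega$ be the even part of $w$. The odd parts of \eqref{eq:star} for $\ell=z_1,\dots,z_{n-2}$ give
\begin{equation}\label{eq:omega}
\omega z=p\,Bz+L(y)\theta\quad\text{almost everywhere on $\partial C$,}
\end{equation}
where $\nu=(p,\theta)$, $B$ is a constant matrix and $L$ is a matrix depending affinely on $y$.

We claim that $\det L\not\equiv0$. Otherwise choose a non-zero polynomial vector $\kappa(y)$ with $L^\top\kappa=0$, and put $\kappa'=B^\top\kappa$. Then $\omega\,\kappa\cdot z=p\,\kappa'\cdot z$. If $\kappa'$ is everywhere parallel to $\kappa$, then $\kappa'=\lambda\kappa$ for a fixed eigenvalue $\lambda$ of $B$. In that case $\int w=\int\omega=\lambda\int p=0$, which was excluded.

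So there is $y\in I\setminus\{y_0\}$ such that $\kappa(y),\kappa'(y)$ are independent and \eqref{eq:omega} holds almost everywhere on $\partial F_y$. Since $\omega$ is bounded, $p$ tends to $0$ at every point of $\partial F_y$ where $\kappa\cdot z=0\neq\kappa'\cdot z$. By closure, $C$ has a normal of the form $(0,\theta)$ at $(y,z)$ for every $z\in\partial F_y\cap\kappa^\perp$. Choose such a $z$ in $\Lambda$. As $z\in F_{y_0}$, the vector $(0,\theta)$ is normal along the whole segment from $(y_0,z)$ to $(y,z)$. By \eqref{eq:tan}, $\theta\perp\Lambda$, which contradicts $\theta\cdot z>0$. This proves the claim.

Let $N(y,\cdot)$ be the norm with unit ball $F_y$, and rescale $(\omega,p,\theta)$ so that $\theta\cdot z=1$, that is, $(p,\theta)=\nabla N$. Fix $y\in I$ such that $L(y)$ is invertible, $c(y)\neq0$, and \eqref{eq:omega} holds almost everywhere on $\partial F_y$; almost every $y$ will do. Substituting $\theta=L^{-1}(\omega z-pBz)$ into \eqref{eq:tan} gives $p\,\alpha(z)+\omega\,\lambda(z)=0$, where $\alpha$ and $\lambda(z)=c\cdot L^{-1}z\not\equiv0$ are linear forms. Eliminating $\omega$, we get
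$$\lambda(z)\,\theta=-p\,\Theta(z),\qquad\Theta(z)=L^{-1}\bigl(\alpha(z)z+\lambda(z)Bz\bigr).$$
With the cubic form $P(z)=\Theta(z)\cdot z$, this yields $\lambda=-pP$ and $\Theta=P\theta$. As $p$ and $\theta$ are bounded,
$$|\lambda|+|\Theta|\leq\mathrm{const}\cdot|P|\quad\text{on $\partial F_y$.}$$
Thus the odd function $P$ has opposite constant signs on the two connected halves $\{\pm\lambda>0\}$ of $\partial F_y$. So $P$ vanishes where $\lambda=0$, and hence so does $\Theta$. It follows that $\Theta=\lambda(z)Az$ for some matrix $A$, and that on $\partial F_y$
$$\theta=\frac{Az}{Az\cdot z},\qquad p=-\frac1{Az\cdot z}.$$
The form $Az\cdot z$ is definite because $p$ is bounded, and by homogeneity $\nabla_z\log N=Az/(Az\cdot z)$. A gradient has zero circulation along every circle centered at the origin, which forces $A$ to be symmetric. Hence $F_y$ is an ellipsoid and $p$ is constant on $\partial F_y$.

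So $\partial_y\log N$ does not depend on $z$, and the fibers are homothetic ellipsoids. Therefore $G$ contains all orthogonal maps of $M$. Step~2, applied to each coordinate, gives $V=0$, a contradiction.
\end{proof}

For $H'$ near $H$, let $g_{H'}=P_{H'}gP_{H'}^{-1}$ be the corresponding axial involution of $K\cap H'$.

\begin{proposition}\label{prop:extension}
For $H'$ near $H$, the map $g_{H'}$ extends to an affine involution $\hat g_{H'}$ of $\R^n$ whose fixed-point set is a $2$-dimensional plane. This involution preserves every hyperplane parallel to $H'$, as well as the intersection of $K$ with a slab of fixed width around $H'$. It is a Lipschitz function of $H'$. If all the $g_{H'}$ are isometries, then so is $\hat g_H$.
\end{proposition}

\begin{proof}
The $(-1)$-eigenspace $M(H')\subset\R^n$ of the linear part of $g_{H'}$ is a Lipschitz function of $H'$. By Proposition~\ref{prop:field}, at almost every $H'$ its derivatives in the directions $\ell=1$ and $\ell=y$ vanish. The first condition shows that $M$ depends only on the unit normal $\xi$ of $H'$.

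The second says that $M$ has zero derivative, almost everywhere, along the Lipschitz unit field that spans $M(\xi)^\perp\cap\xi^\perp$. The flow of this field is bi-Lipschitz. So $M$ is constant on almost every trajectory by Fubini's theorem, and on every trajectory by continuity. The trajectories are therefore arcs of the great circles in the planes $M^\perp$. In other words, every hyperplane $H'$ near $H$ that is parallel to $M=M(H)$ has $M(H')=M$.

Project along $M$ onto a plane with coordinates $(y,s)$, so that $H$ becomes the line $s=0$ and the origin is interior to the image of $K$. Each nearby line is the image of one of the hyperplanes just described. The fibers of $K$ over this line are centrally symmetric, and their centers lie on the axis of that hyperplane.

For small $\varepsilon>0$, the axes over $s=0$ and $s=\varepsilon y$ meet, so they span a plane $F$. For small $r>0$ and $0<|\sigma|\leq\varepsilon/2$, each line $s=\sigma(y\pm r)$ meets these two lines at distinct interior points of the image of $K$. Its axis therefore lies in $F$. Together with $s=0$, these lines cover the strip $|s|<\varepsilon r/2$. Hence the reflection $\hat g_H$ in $F$ along $M$ preserves the part of $K$ over this strip.

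The constants $\varepsilon$ and $r$ can be kept fixed when $H$ is perturbed. The plane $F$ is spanned by the axes of two parallel sections at a fixed distance, so it is Lipschitz in $H$. If the $g_{H'}$ are isometries, then the two intersecting axes that span $F$ are orthogonal to $M$, and $\hat g_H$ is an isometry.
\end{proof}

\section{Proofs of the new theorems}\label{sec:proofs}

\subsection{Infinitesimally small sections}\label{sec:small}

In this subsection $K$ is as in Theorem~\ref{thm:main}. Given $p\in S$ and an orthonormal tangent frame at $p$, write $S$ near $p$ as a graph over the tangent hyperplane,
$$s=\varphi(x)=Q(x)+\varphi_3(x)+\varphi_4(x)+\cdots,$$
where $\varphi_j$ is homogeneous of degree $j$ and $Q=\varphi_2\geq0$. Let $G_j\leq\OO(d)$ be the common stabilizer of $\varphi_2,\dots,\varphi_j$. Let $\mathfrak m$ be the ideal of power series vanishing at $0$, and let $\Gamma\leq\OO(d)$ be the stabilizer of the ideal $(\varphi)+\mathfrak m^5$. The group $\Gamma$ is also the stabilizer of a vector, namely of the orthogonal projector onto the corresponding space of polynomials of degree at most $4$.

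We call $p$ \emph{generic} if
\begin{itemize}
\item $Q$ is positive definite and does not divide $\varphi_3$;
\item the unit normal $\xi$ at $p$ is principal for $\GG$;
\item each of the groups $\Gamma,G_2,G_3,\dots$ has constant conjugacy class near $p$.
\end{itemize}
The open set where $Q$ is definite is non-empty. In it, each of the remaining countably many conditions holds on an open dense subset. For the divisibility condition this follows from Theorem~\ref{thm:mpb} and analyticity, because $K$ is not an ellipsoid. By Baire's theorem generic points exist, and we fix one.

An orthogonal map that preserves $\varphi$ defines an isometry of $\R^n$ that preserves an open part of $S$, and hence all of $S$. Conversely, an element of $\GG_\xi$ fixes $p$. Thus
\begin{equation}\label{eq:infty}
\bigcap_jG_j=\GG_\xi .
\end{equation}
For small $t>0$, the section of $K$ at height $t$ is $C_t=\{\varphi\leq t\}$. We call $g\in\OO(d)$ a \emph{limit symmetry} if it is the limit of isometries $g_i$ of $C_{t_i}$ for some sequence $t_i\to0$.

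\begin{proposition}\label{prop:jets}
Let $g$ be a limit symmetry that does not belong to $\GG_\xi$. Then $g$ is an axial involution, and $\varphi_3\equiv ay^3\pmod Q$, where $a\neq0$ and $y$ is the coordinate along the axis of $g$.
\end{proposition}

The proof occupies the rest of this subsection. Write $\R^d=W_0\oplus W_1\oplus\dots\oplus W_r$ and $x=(x_0,\dots,x_r)$, where $W_1,\dots,W_r$ are the eigenspaces of $Q$ of dimension at least $2$ and $W_0$ is the sum of the $1$-dimensional ones. Put $R=\SO(W_1)\times\dots\times\SO(W_r)$. Its Lie algebra $\mathfrak r$ consists of the skew-symmetric linear fields that annihilate $Q$. In any representation of the closed group generated by $g$, we denote by $\Pi$ the invariant projection onto the $(-1)$-eigenspace of $g$.

We will also move the point $p$. Given a smooth field of frames, the derivative of $\varphi$ along a tangent vector $v$ is
\begin{equation}\label{eq:move}
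\dot\varphi=\partial_v\varphi-\partial_vQ+Y_v\varphi-\varphi\,\partial_{v'}\varphi,\qquad v'=(\Hess Q)v,
\end{equation}
where $Y_v$ is a skew-symmetric linear field that depends linearly on $v$. Indeed, the frame moves by the infinitesimal rigid motion $(v+Y_vx-sv')\cdot\partial_x+(v'\cdot x)\,\partial_s$. By (G3) and genericity, the frames can be chosen so that any prescribed one of the groups $\Gamma,G_j$ is constant near $p$.

\begin{lemma}\label{lem:unit}
If $g$ is a limit symmetry, then $\varphi\circ g=U\varphi$ for an analytic germ $U$ with $U(0)=1$. In particular, $g\in G_2\cap\Gamma$.
\end{lemma}

\begin{proof}
Single out one coordinate, $x=(\tau,x')$, and let $\gamma$ range over rigid motions near $g$. Weierstrass division gives
$$\varphi(\gamma x)-t=U(x,t,\gamma)\,(\varphi(x)-t)+r_0(x',t,\gamma)+r_1(x',t,\gamma)\,\tau,$$
with $U,r_0,r_1$ analytic on a fixed neighborhood. For $(t,\gamma)=(t_i,g_i)$ the remainder vanishes on $\partial C_{t_i}$, which has two points over each $x'$ in an open set. So it vanishes identically in $x$. Passing to the limit gives $\varphi\circ g=U\varphi$. Comparing the traces of $Q\circ g$ and $U(0)Q$ gives $U(0)=1$.
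\end{proof}

\begin{lemma}\label{lem:dupin}
For each $i\geq1$, the cubic $\varphi_3$ has the form $a+b\cdot x_i+c|x_i|^2$, with $a,b,c$ independent of $x_i$. If $g\in G_j$ is a limit symmetry and $j\geq2$, then
\begin{equation}\label{eq:theta}
\varphi_{j+1}\circ g-\varphi_{j+1}=Q\,\vartheta(x_0),\qquad\vartheta\circ g=-\vartheta,
\end{equation}
where $\vartheta$ is a homogeneous polynomial of degree $j-1$ on $W_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unit}, the left side $D$ of \eqref{eq:theta} equals $Q\vartheta$ for some polynomial $\vartheta$. The shape operators of the graphs of $\varphi\circ g$ and $\varphi$, written as symmetric matrices, differ by $\Hess D+O(|x|^j)$. Since $G_2$ has constant type near $p$, each of them has an eigenvalue of multiplicity $\dim W_i$, whose eigenspace is $O(|x|)$-close to $W_i$.

By first-order perturbation theory, the compression of $\Hess D$ to $W_i$ is scalar up to an error $O(|x|^j+|x|^{2j-2})$. It is homogeneous of degree $j-1$, so it is scalar. That is, $\partial_k\partial_lD=2c\,\delta_{kl}$ for the coordinates of $W_i$. Taking $k\neq l$ gives $2\partial_lc=\partial_k(\partial_k\partial_lD)=0$. So $D$ has the form $a+b\cdot x_i+c|x_i|^2$. The same argument, comparing the shape operator with the constant matrix $\Hess Q$, applies to $\varphi_3$.

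Now $D=Q\vartheta$ has degree at most $2$ in each $x_i$, $i\geq1$, so $\vartheta$ depends only on $x_0$. The map $g$ acts on the principal coordinates of $W_0$ by signs, and $\vartheta$ has zero average over the closed group generated by $g$. Hence $\vartheta\circ g=-\vartheta$.
\end{proof}

\begin{lemma}\label{lem:higher}
A limit symmetry that belongs to $G_3$ belongs to every $G_j$.
\end{lemma}

\begin{proof}
Let $g\in G_j$ with $j\geq3$. We must show that $\vartheta=0$ in \eqref{eq:theta}. Note that $Q\vartheta=-2\Pi\varphi_{j+1}$.

\step{Case 1: $g$ fixes a principal direction $v\in W_0$.}
Choose the frames so that $G_j$ is constant, and apply $\Pi$ to the terms of degrees $2$ and $j$ in \eqref{eq:move}. In these degrees, the left side and the last term are $g$-invariant. We obtain
$$(\Pi Y_v)Q=0,\qquad\partial_v\Pi\varphi_{j+1}+(\Pi Y_v)\varphi_j=0.$$
Thus $\Pi Y_v\in\mathfrak r$, and $\partial_v(Q\vartheta)$ has zero average over $R$. But this polynomial is $R$-invariant, so it vanishes. A non-zero multiple of $Q$ depends on every coordinate, so $\vartheta=0$.

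\step{Case 2: $g=-1$ on $W_0$.}
If $\vartheta\neq0$, its degree $j-1$ is odd, hence at least $3$. Moreover $W_0\neq\R^d$, because $g$ preserves $\varphi_3\neq0$.

The rescaled section $\varepsilon^{-1}C_{\varepsilon^2}=\{Q+\varepsilon\varphi_3+\cdots\leq1\}$ depends smoothly on $\varepsilon$ up to $\varepsilon=0$. The eigenvalues of its covariance matrix form separated clusters, one for each eigenspace of $Q$. Translate its centroid to $0$, and then rotate the spectral subspaces of these clusters onto the eigenspaces of $Q$. For the rotation we take the orthogonal polar factor of $\sum_k\pi_k(0)\pi_k(\varepsilon)$, where the $\pi_k(\varepsilon)$ are the spectral projectors. Call the result $D_\varepsilon$. This normalization is smooth and commutes with $g$.

Every isometry of $D_\varepsilon$ is linear and preserves each eigenspace of $Q$. So for $\varepsilon=\sqrt{t_i}$ and large $i$, the isometry of $D_\varepsilon$ induced by $g_i$ agrees with $g$ on $W_0$. For every polynomial $f(x_0)$, the difference
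$$\int_{g^{-1}D_\varepsilon}f-\int_{D_\varepsilon}f$$
therefore vanishes along a sequence $\varepsilon\to0$.

The body $g^{-1}D_\varepsilon$ is the normalized section for $\varphi\circ g$. The two rescaled defining functions differ by $\varepsilon^{j-1}Q\vartheta+O(\varepsilon^j)$, so the two normalizing motions differ by $O(\varepsilon^{j-1})$. The coefficient of $\varepsilon^{j-1}$ in the difference above thus gives
$$\int_{\{Q=1\}}f(x_0)\,(\vartheta+ZQ)\,\frac{d\sigma}{|\nabla Q|}=0$$
for an infinitesimal rigid motion $Z$ that does not depend on $f$.

We may replace $ZQ$ by its average $q$ over $R$. The quadratic part of $ZQ$ contains only products of coordinates from different eigenspaces, so $q$ is a polynomial in $x_0$ of degree at most $2$. Taking $f=\vartheta+q$ shows that $\vartheta=-q$ on the projection of $\{Q=1\}$ to $W_0$. This projection has interior points because $W_0\neq\R^d$. Hence $\deg\vartheta\leq2$, a contradiction.
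\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jets}]
By \eqref{eq:infty} and Lemma~\ref{lem:higher}, $g\notin G_3$. Put $M=\ker(g+1)$ and $N=M^\perp$, and choose orthonormal principal coordinates adapted to $M\oplus N$. By Lemma~\ref{lem:dupin}, $\varphi_3\circ g-\varphi_3=2Qe$, where $e$ is a non-zero linear form in the coordinates of $M\cap W_0$.

\step{Step 1: an equation for the cubic term.}
Choose the frames so that $\Gamma$ is constant. At every point near $p$, let $\psi$ be the average of $\varphi$ over the closed group generated by $g$. Then $\psi\equiv u\varphi\pmod{\mathfrak m^5}$ for a unique polynomial $u=1+u_1+u_2$, which depends smoothly on the point. At $p$ we have $u_1=e$, and the cubic term of $\psi$ is the $g$-invariant form $T=\varphi_3+Qe$. By \eqref{eq:move},
$$\dot\psi\equiv\partial_v\psi-u\,\partial_vQ+Y_v\psi\pmod{(\psi)+\mathfrak m^4}.$$
Regard both sides as linear functions of $v\in N$, and apply $\Pi$ in the space of such functions. The left side is annihilated, because its values are $g$-invariant and $g$ has no eigenvalue $-1$ on $N$. So is the equivariant function $v\mapsto\partial_v\psi$. Hence for each coordinate $y$ of $N$ there is a skew-symmetric field $Y$ such that
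$$Y\psi\equiv y\,(e+\Pi u_2)\pmod{(\psi)+\mathfrak m^4}.$$
Both $YQ$ and $ye$ are traceless with respect to $Q$. The terms of degrees $2$ and $3$ therefore give
\begin{equation}\label{eq:cubic}
YQ=ye,\qquad YT\equiv y\,\Pi u_2\pmod Q.
\end{equation}
The coordinates occurring in $e$ belong to simple eigenvalues of $Q$, different from that of $y$. Solving the first equation, we find
$$Y=h_y\,\partial_y-y\,\partial_{h_y}+k_y,$$
where $k_y\in\mathfrak r$ and $h_y$ is a non-zero vector in $M\cap W_0$, viewed also as a linear form. Thus
\begin{equation}\label{eq:ideal}
h_y\,\partial_yT+k_yT\in(y,Q).
\end{equation}

\step{Step 2: $T$ is $R$-invariant.}
For $I\subset\{1,\dots,r\}$, let $T_I$ be the part of $T$ that is odd in $x_i$ for $i\in I$ and even in $x_i$ for the other $i\geq1$. By Lemma~\ref{lem:dupin}, $T_I$ is linear in $x_i$ for $i\in I$, and it depends on each other $x_i$, $i\geq1$, only through $|x_i|^2$. In particular, $T_\emptyset$ is $R$-invariant. The fields $k_y$ and the ideal $(y,Q)$ respect this decomposition. We show that $T_I=0$ for $I\neq\emptyset$ by induction on $|I|$.

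Let $i\in I$, and let $y$ be a coordinate of $N\cap W_i$. We have $k_yT_{I\setminus\{i\}}=0$, by the induction hypothesis or by the invariance of $T_\emptyset$. So \eqref{eq:ideal} gives $h_y\partial_yT_I\in(y,Q)$. This polynomial does not depend on $x_i$, while $Q|_{y=0}$ does. Hence $\partial_yT_I=0$.

So the coordinates of $W_i$, $i\in I$, that occur in $T_I$ all belong to $M$. Since $T_I$ is $g$-invariant, it vanishes if $|I|=3$. If $|I|$ is $1$ or $2$, invariance shows that $T_I$ is homogeneous of degree one in the coordinates of $N\cap W_0$. For such a coordinate $y$, \eqref{eq:ideal} gives $h_y\partial_yT_I+k_yT_I\in(y,Q)$. Set all the coordinates of $N\cap W_0$ equal to zero. The second term vanishes and the first is unchanged, so the first is a multiple of the restriction of $Q$. As it has degree one in $x_i$, it is zero. Therefore $T_I=0$.

\step{Step 3: conclusion.}
Now $k_yT=0$. The definite form $Q|_{y=0}$ is irreducible, since $d\geq3$. So for each coordinate $y$ of $N\cap W_0$, \eqref{eq:ideal} gives $\partial_yT=c_yQ$ on $\{y=0\}$ for a constant $c_y$. Put $l=\sum c_yy$ and $T'=T-Ql$.

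No coordinate of $N\cap W_0$ occurs in a monomial of $T'$ with exponent exactly one. On the other hand, by $g$-invariance every monomial of $T'$ has odd total degree in these coordinates. Hence $T'=\sum a_yy^3$, where $y$ runs over the coordinates of $N\cap W_0$. Put $a_y=0$ for the other coordinates of $N$. By \eqref{eq:cubic}, $YT'\equiv y(\Pi u_2-el)\pmod Q$, so
$$3a_y\,h_y\,y\equiv\Pi u_2-el\pmod Q\qquad\text{for every coordinate $y$ of $N$.}$$
The right side does not depend on the choice of $y$. For distinct $y,y'$, the form $a_yh_yy-a_{y'}h_{y'}y'$ is a multiple of $Q$ only if $a_y=a_{y'}=0$. But $T'\neq0$, since $Q$ does not divide $\varphi_3$. Therefore $\dim N=1$, the map $g$ is an axial involution, and $\varphi_3\equiv a_yy^3\pmod Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

First we find one hyperplane $H_0\in\HH$, with principal normal $\xi_0$, such that $\Isom(K\cap H_0)=\GG_{\xi_0}$. Suppose that there is none.

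Take a generic point $p$ with normal $\xi$, and a sequence $t_i\to0$ for which the groups $\Isom(C_{t_i})$ converge to a group $L\supset\GG_\xi$. Each $\Isom(C_{t_i})$ properly contains $\GG_\xi$, so $L\neq\GG_\xi$ by (G2). The congruence $\varphi_3\equiv ay^3\pmod Q$ determines $y$ up to a factor. Indeed, a difference of two cubes is a product of complex linear forms, while $Q$ has rank at least $3$. By Proposition~\ref{prop:jets}, $L\setminus\GG_\xi$ therefore consists of a single axial involution. As it is a union of cosets of $\GG_\xi$, the principal isotropy group is trivial.

By (G2) and our supposition, the group $\Isom(K\cap H)$ is generated by an axial involution for the hyperplane at height $t_i$, with $i$ large, and for all $H$ near it. In particular, these sections are not centrally symmetric. Choose a stable $H$ among them. The isometric involution depends continuously on the hyperplane, so by Lemma~\ref{lem:odd} it is locally constant in the frame \eqref{eq:frame}. By Proposition~\ref{prop:extension}, it extends to an isometry of $\R^n$ that fixes the normal of $H$ and preserves an open part of $S$. By analyticity, this isometry preserves $K$. The normal of $H$ is principal, so this contradicts the triviality of the principal isotropy group. Thus $H_0$ exists.

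Next we pass to almost all hyperplanes. Let $\mu(H)$ be the vector of moments of $K\cap H$ up to a fixed order, taken about the centroid in an orthonormal frame. It lies in an orthogonal representation $E$ of $\OO(d)$, and it is analytic in $H$ if the frame is. By (G4) we may assume that the stabilizer of $\mu(H_0)$ is $\GG_{\xi_0}$.

Let $E_0\subset E$ be the space of $\GG_{\xi_0}$-fixed vectors. Each of them is the value at $\mu(H_0)$ of a continuous equivariant map from the orbit of $\mu(H_0)$ to $E$. By polynomial approximation and averaging, there are equivariant polynomial maps $f_1,\dots,f_m:E\to E$ whose values at $\mu(H_0)$ form a basis of $E_0$. The Gram determinant $\Delta(H)$ of the vectors $f_i(\mu(H))$ does not depend on the frame. It is a non-zero analytic function on the connected manifold $\HH$.

Suppose that $\Delta(H)\neq0$ and that the normal $\xi$ of $H$ is principal. These conditions exclude only a closed null set. The group $\Isom(K\cap H)$ fixes $m$ independent vectors of $E$, and it contains $\GG_\xi$, which is conjugate to $\GG_{\xi_0}$. So the two groups have the same fixed vectors. One of these vectors has stabilizer exactly $\GG_\xi$. Hence $\Isom(K\cap H)=\GG_\xi$. \qed

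\subsection{Proof of Theorem~\ref{thm:axial}}

Let $K$ be a body of double revolution. Every direction $\xi$ lies in a plane spanned by a line in $E_1$ and a line in $E_2$. The reflection through this plane preserves $K$, and it is an axial involution on each hyperplane orthogonal to $\xi$. Sections of ellipsoids also have axes of symmetry. This proves the sufficiency of both conditions.

Conversely, assume that every section has an axial involution. By the False Center Theorem we may assume that some section is not centrally symmetric.

\step{Step 1: a compact group acts on a part of $S$.}
Among the hyperplanes whose section is not centrally symmetric, let $\mathcal U$ be the set of those for which $\Aut(K\cap H)$ is smallest. By \eqref{eq:frame}, $\mathcal U$ is open and consists of stable hyperplanes. Orient the hyperplanes by half-spaces $H^+$, and put
$$\capv(H)=\Vol(K\cap H^+),\qquad\dist(H,H')=\Vol\bigl(K\cap(H^+\triangle H'^+)\bigr).$$
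Take a compact neighborhood $\mathcal B_0\subset\mathcal U$ of some $H_0$. Let $\mathcal K$ be the set of hyperplanes that share both the value of $\capv$ and the affine type of the section with some member of $\mathcal B_0$. It is a compact subset of $\mathcal U$. By Proposition~\ref{prop:extension} there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
\hat g(K\cap H')=K\cap\hat gH',\qquad\capv(\hat gH')=\capv(H')
\end{equation}
whenever $H\in\mathcal K$, $g$ is an axial involution of $K\cap H$, and $\dist(H,H')<\delta$. Indeed, for small $\delta$ the parts of $K$ between $H$ and $H'$ and between $H$ and $\hat gH'$ lie in the invariant slab, and $\hat g$ interchanges them.

Choose an open neighborhood $\mathcal B\subset\mathcal B_0$ of $H_0$, of diameter less than $\delta$, that corresponds to a convex set of affine functions. Call a volume-preserving affine map $\phi$ \emph{admissible} if $\phi(K\cap H)=K\cap\phi H$ and $\capv(\phi H)=\capv(H)$ for all $H\in\mathcal B$. Such a map sends $\mathcal B$ into $\mathcal K$. It also preserves $\dist$ on $\mathcal B$, because the region between two members of $\mathcal B$ is swept out by members of $\mathcal B$.

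Let $\phi$ be admissible, let $H\in\mathcal B$, and let $g$ be an axial involution of $K\cap H$. Then $\phi\hat g\phi^{-1}$ is the extension of the axial involution $\phi g\phi^{-1}$ of $K\cap\phi H$. Indeed, the two maps agree on $\phi H$ and fix the centroids of the nearby parallel sections. By \eqref{eq:delta}, the map $\phi\hat g=(\phi\hat g\phi^{-1})\phi$ is again admissible.

So all the maps $\hat g$ with $H\in\mathcal B$ generate a group of admissible maps. They send a fixed open set into $K$, so the closure $\GG$ of this group is compact. The $\GG$-orbits of the points of $S\cap H$, $H\in\mathcal B$, lie in $S$.

\step{Step 2: the orbits are products of spheres.}
Choose an origin in $\Int K$ and an auxiliary inner product for which $\GG\subset\OO(n)$. Take $H\in\mathcal B$ with principal normal $\xi$. Since $\hat g$ fixes $\xi$ and has a $2$-dimensional fixed space, (G1) shows that $\GG\xi$ has codimension at most $2$. If the codimension were $1$, then $S$ would contain a sphere and $K$ would be an ellipsoid. So $\GG\xi$ is a hypersurface of the unit sphere, and $\hat g=-1$ on its tangent space at $\xi$.

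The covariant derivative of its second fundamental form is a $\hat g$-invariant tensor of order three. It therefore vanishes at $\xi$, and by homogeneity everywhere (cf.~\cite{Ferus}). The principal distributions are thus parallel, and the Gauss equation gives $1+\lambda\lambda'=0$ for any two distinct principal curvatures. So there are at most two of them.

By Theorem~\ref{thm:cartan}, the identity component of $\GG$ preserves an orthogonal splitting $E_1\oplus E_2$ and has the same orbits as $\SO(E_1)\times\SO(E_2)$. Let $a\leq b$ be the dimensions of $E_1,E_2$, write points as $(u,v)$, and put $\mathfrak g=\mathfrak{so}(E_1)\oplus\mathfrak{so}(E_2)$. From now on, orbits are those of $\SO(E_1)\times\SO(E_2)$. The set $S\cap H_0$ has a relatively open neighborhood $\Omega\subset S$ that is a union of orbits.

\step{Step 3: an orbit near which $S$ is not a quadric.}
Call $x\in S$ \emph{quadric} if a neighborhood of $x$ in $S$ lies in the zero set of an irreducible polynomial of degree at most $2$. This polynomial is unique up to a factor.

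The orbits in $\Omega$ are parametrized by one polar angle, and they have dimension $n-2$ except at its extreme values. So the $(n-2)$-dimensional orbits that meet $S\cap H_0$ form a connected set, which contains a dense part of $S\cap H_0$. If all their points were quadric, then $S\cap H_0$ would lie in a single quadric and $K\cap H_0$ would be an ellipsoid. Hence there is an $(n-2)$-dimensional orbit $O\subset\Omega$ consisting of non-quadric points.

We claim that \emph{an affine field $Z$ tangent to $S$ near a point of $O$ belongs to $\mathfrak g$, provided that the spectrum of its linear part is symmetric about $0$.} Write
$$Z=(Au+Bv+p,\ B'u+Dv+q),$$
and let $A_0,D_0$ be the traceless symmetric parts of $A,D$. Along each orbit of smooth points near $O$ the tangency condition is polynomial, so it holds on the whole orbit.

If $a\geq2$, the normal along such an orbit is $(\alpha u,\beta v)$ with constants $\alpha,\beta$. Tangency gives
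$$\alpha B+\beta B'^\top=0,\qquad\alpha p=0,\quad\beta q=0,\qquad\alpha A_0=0,\quad\beta D_0=0.$$
If one of $B,B',p,q,A_0,D_0$ were non-zero, the ratio $\alpha:\beta$ would be the same on all these orbits. Then $\alpha|u|^2+\beta|v|^2$ would be constant on $S$ near $O$, which is excluded.

If $a=1$, the normal is $(\alpha,\beta v)$, and tangency gives $\alpha B^\top+\beta(B'u+q)=0$ and $\beta D_0=0$. If $B\neq0$, then $\alpha/\beta$ is an affine function of $u$, so $|v|^2$ is a quadratic function of $u$ on $S$ near $O$. If $B=0$ but one of $B',q,D_0$ is non-zero, then $u$ is constant on $S$ near $O$. Both alternatives are excluded.

Thus, modulo $\mathfrak g$, we have $Z=(\lambda_1u+p,\lambda_2v)$, where $p=0$ if $a\geq2$. The condition on the spectrum leaves two possibilities: $\lambda_1=\lambda_2=0$, or $a=b$ and $\lambda_1=-\lambda_2\neq0$. In the second case $S$ contains an arc $(e^tu,e^{-t}v)$. Its acceleration equals its position vector and so points strictly out of $K$, which contradicts convexity. In the first case, $p\neq0$ would make $|v|$ constant on $S$ near $O$. This proves the claim.

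\step{Step 4: sections crossing $O$ are not centrally symmetric.}
Let $\mathcal O\subset\HH$ be the open set of hyperplanes that have points of $O$ strictly on both sides and whose normal $\xi=(\xi_1,\xi_2)$ has $\xi_1,\xi_2\neq0$. Let $H\in\mathcal O$ be stable and typical, and suppose that $C=K\cap H$ is centrally symmetric.

By Step~3, no non-zero constant field is tangent to $S$ near a point of $O$. So $K$ is not a cylinder near $H$, and $\int w\neq0$. Apply \eqref{eq:star} to $-1\in G$ and to linear $\ell$. It gives $\omega x=E\nu$, where $\omega\not\equiv0$ is the even part of $w$ and $E$ is a constant matrix. This matrix is invertible because the points where $\omega\neq0$ span $\R^d$. It is symmetric because $\int\omega\,x\otimes x=\Vol(C)E$. So $E^{-1}x\cdot x$ is constant on $\partial C$, and $C$ is an ellipsoid.

Near $O$, the set $S\cap H$ is invariant under the orthogonal groups of $E_1\cap\xi_1^\perp$ and $E_2\cap\xi_2^\perp$. Hence the whole ellipsoid is invariant under them. Its equation therefore has the form $\alpha|u|^2+\beta|v|^2=f(y)$, where $y$ is the remaining coordinate on $H$ and $\deg f\leq2$. If $a\geq2$, then $y$ takes an interval of values on $O\cap H$, so $f$ is constant. If $a=1$, then $y$ is an affine function of $u$. In both cases the equation is constant along orbits. Every orbit near $O$ meets $H$, so the equation holds on $S$ near $O$. This contradicts the choice of $O$.

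\step{Step 5: the affine variant.}
By Step~4, Proposition~\ref{prop:extension} applies to almost every stable $H\in\mathcal O$. We may also assume that, for each of the finitely many axial involutions $g$, the extension $\hat g$ is differentiable at $H$ as a function of the hyperplane. Let $\eta$ be an affine function defining $H$, and let $F$ be the fixed plane of $\hat g=\hat g_\eta$.

For an affine function $\ell$ vanishing on $F$, let $Z_\ell$ be the derivative of $\hat g_{\eta+\varepsilon\ell}\,\hat g_\eta$ at $\varepsilon=0$. It is an affine field tangent to $S$ in a slab $\Sigma$ around $H$. Conjugation by $\hat g$ changes its sign, so $Z_\ell\in\mathfrak g$ by Step~3. Differentiating the identity $\eta\circ\hat g_\eta=\eta$ gives
\begin{equation}\label{eq:Z}
Z_\ell\eta=\ell\circ\hat g-\ell=-2\ell.
\end{equation}
Let $\mathfrak k$ be the Lie algebra of elements of $\mathfrak g$ that are tangent to $S\cap\Sigma$. By \eqref{eq:Z}, $\dim\mathfrak k\xi=n-2$. The corresponding group of isometries has an open orbit in the connected orbit of $\xi$, so it is transitive on it. As $\xi_1,\xi_2\neq0$, it is then transitive on every orbit. Hence all of $\mathfrak g$ is tangent to $S\cap\Sigma$.

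Every point of $S$ lies on a member of $\HH$ that has points of $O$ strictly on both sides. Indeed, take a hyperplane through that point, the center of $O$ and an interior point of $K$, not containing $O$. Perturbing it, we see that the slabs $\Sigma$ cover a dense subset of $S$. By Lemma~\ref{lem:tangent}, $K$ is invariant under $\SO(E_1)\times\SO(E_2)$.

\step{Step 6: the orthogonal variant.}
Suppose that every section has an isometric axial involution, and let $H$ be as in Step~5. Since $Z_\ell\in\mathfrak g$, \eqref{eq:Z} shows that $F=\operatorname{span}(\xi_1,\xi_2)$, whichever $g$ we start with. An axial involution in $G\subset\OO(d)$ is determined by its axis. So $K\cap H$ has only one axial involution, the one described at the beginning of the proof, and by stability the nearby sections also have only one. These involutions are therefore isometries, and so is $\hat g$, by Proposition~\ref{prop:extension}.

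Let $J$ be the symmetric operator that expresses the original inner product through the auxiliary one. We have shown that $\operatorname{span}(\xi_1,\xi_2)$ is $J$-invariant, and by continuity this holds for an open set of $\xi$. Since $b\geq2$, varying $\xi_2$ shows that $J\xi_1\parallel\xi_1$. Thus $J$ is scalar on $E_1$. It then preserves $E_2$ and is scalar there too. So $K$ is a body of double revolution for the original inner product. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

Put $m=n-1-k\geq2$ and
$$K=\mathbb B^m\times\mathbb B^2\times[-1,1]^{k-1},$$
where $\mathbb B^j$ is the Euclidean unit ball in $\R^j$. Given $\xi$, choose an $(m-1)$-dimensional subspace of the first factor and a line in the second, both orthogonal to $\xi$. The involution equal to $-1$ on their sum and to $1$ on its orthogonal complement preserves $K$. On each hyperplane orthogonal to $\xi$, it is the reflection through a $k$-dimensional flat.

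The set of extreme points of a body of affine $k$-revolution contains a non-trivial orbit, which is an $m$-dimensional sphere. The components of the set of extreme points of $K$ are copies of $\mathbb S^{m-1}\times\mathbb S^1$, and by invariance of domain they contain no such sphere. \qed

\section{Concluding notes}\label{sec:notes}

\subsection{Other examples}

Products of orthogonal groups are far from being the only groups allowed by Corollary~\ref{cor:main}. Let $\SO(3)$ act by conjugation on the $5$-dimensional space of traceless symmetric $3\times3$ matrices. Its principal isotropy group is $\mathbb Z_2\times\mathbb Z_2$. So every hyperplane section of an invariant convex body is symmetric about three planes, although the group acts irreducibly.

\subsection{What is not proved}

We do not treat $n=3$, since Proposition~\ref{prop:field} needs a second coordinate $z_2$. Analyticity cannot be weakened to smoothness in Theorem~\ref{thm:main} as stated, because a ball with a small asymmetric bump has an open set of round sections. This objection does not apply to the equivalence of (2) and (3) in Corollary~\ref{cor:main}. Theorem~\ref{thm:axial} gives that equivalence, and its affine version, for arbitrary convex bodies when $A$ is generated by an axial involution. For other groups our proof uses both analyticity and the Euclidean structure, and we leave the following open.

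\begin{question}
Let $K\subset\R^n$, $n\geq4$, be an arbitrary convex body and let $A\leq\OO(n-1)$ be a closed subgroup. If every hyperplane section of $K$ is invariant under a group affinely conjugate to $A$, must the principal isotropy group of $\Aut(K)$ contain a conjugate of $A$?
\end{question}

\end{document}
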